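\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dyck}{\textnormal{\textsc{Dyck}}}
\newcommand{\Guess}{\textnormal{\textsc{Guess}}}
\newcommand{\Summary}{\textnormal{\textsc{Summary}}}
\newcommand{\NULL}{\mathrm{NULL}}
\newcommand{\op}{\textnormal{\texttt{(}}}
\newcommand{\cl}{\textnormal{\texttt{)}}}

\title{Short Proofs of Quantum Upper and Lower Bounds\\ for the Dyck Language}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
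We give short proofs of two bounds on the quantum query complexity of $\dyck_{k,n}$, the problem of deciding whether $n$ parentheses are correctly matched and nested at most $k$ deep. Both bounds are due to Ambainis et al.\ (MFCS 2020).

First, we prove the upper bound $O(\sqrt n(\log n)^{0.5k})$. Our algorithm has two procedures of a few lines each. One computes the set of heights visited by a word, on the assumption that this set is small. The other checks the assumption by quantum search. The proof holds uniformly in $k$ and gives the stronger bound $O(\sqrt n(C\log n)^{(k-1)/4})$ for an absolute constant $C$.

Second, we obtain the lower bounds $\Omega(c^k\sqrt n)$ and, for logarithmic depth, $\Omega(n^{1-\epsilon})$ from a single count of words at Hamming distance one.
\end{abstract}

\section{Introduction}

We revisit the quantum query complexity of recognizing balanced parentheses.

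\medskip\noindent
{\bf Quantum complexity of Dyck languages.}
Aaronson, Grier and Schaeffer \cite{AGS} proved that $\tilde O(\sqrt n)$ quantum queries suffice for every star-free language, and hence for the Dyck language of any fixed depth $k$. The dependence on $k$ was investigated by Ambainis et al.\ \cite{ABI}, whose main result has two parts:
\begin{itemize}
\item[(U)] for all $k$, an explicit algorithm solves $\dyck_{k,n}$ with $O(\sqrt n(\log n)^{0.5k})$ queries;
\item[(L)] for some $c>1$ and all $k\le\log n$, the problem needs $\Omega(c^k\sqrt n)$ queries, and for every $\epsilon>0$ it needs $\Omega(n^{1-\epsilon})$ queries when $k$ is a large enough multiple of $\log n$.
\end{itemize}
Their lower bounds for connectivity in grids are applications of (L). We leave those reductions as they are and do not repeat them.

Most of the work in \cite{ABI} goes into (U), which first appeared in \cite{KS}. The algorithm builds a minimal substring of balance $\pm k$ out of two consecutive minimal substrings of balance $\pm(k-1)$. These have unknown positions and lengths, and they may overlap. Locating them takes six mutually recursive subroutines, the central one having eight steps. Part (L) is proved there by encoding an iterated counting function in parentheses and applying the composition theorem for the general adversary bound of partial functions. Buhrman, Patro and Speelman \cite{BPS} independently found a comparable lower bound.

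More recently, Cornelissen \cite{Cor} gave algorithms with $O(\sqrt n)$ queries for $k\le2$ and $O(\sqrt{n\log n})$ queries for $k=3$. Lee and Santha \cite{LS} improved the bound of \cite{AGS} for arbitrary aperiodic monoids. For the Dyck monoid, their general theorem has $O(k\log^{1/3}k)$ as the exponent of $\log n$, so it does not imply (U).

\medskip\noindent
{\bf Our results.}
We prove both parts in full. The only outside results that they need are search on bounded-error inputs and the basic adversary method (Facts~\ref{f:search} and~\ref{f:adv}).
\begin{itemize}
\item Our main contribution is a proof of (U) that never locates a minimal substring (Theorem~\ref{t:upper}). Words are always cut in the middle, and correctness comes down to two short lemmas. The exponent of $\log n$ drops from $k/2$ to $(\lceil k/2\rceil-1)/2$, which agrees with \cite{Cor} for $k\le3$.
\item We prove (L) without a composition theorem (Theorem~\ref{t:lower} and Corollary~\ref{c:lower}).
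\end{itemize}

Several ingredients come from earlier work. Our induction on the number of visited heights parallels the induction on balance in \cite{ABI} and on monoid rank in \cite{AGS}. The data that we keep about a word is the usual description of its element in the Dyck monoid. Looking for a violation at the midpoints of dyadic blocks is familiar from quantum divide and conquer \cite{CKKSW,ABBLS}, and the repetition schedule for our binary search is that of \cite[Appendix~C]{ABI}. The parity of positions is also exploited in \cite{Cor}. The simplification comes from computing the visited heights under a promise and then using the same procedure to test the promise.

Our lower bound streamlines the known proofs. It keeps the recursive counting instances of \cite{ABI} and, like \cite{BPS}, applies the adversary method directly to nearly balanced words. With odd fan-in these words are the standard hard inputs for recursive majority, and they need no encoding between levels.

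\section{Definitions}

Logarithms are in base $2$. Constants hidden in $O(\cdot)$ and $\Omega(\cdot)$ are absolute, except that the one in $\Omega(n^{1-\epsilon})$ depends on $\epsilon$.

\medskip\noindent
{\bf Walks.}
A \emph{walk} is a word $w$ over $\{-1,0,1\}$. Its \emph{balance} $f(w)$ is the sum of its letters. Let $V(w)$ be the set of balances of its prefixes, including the empty prefix. Thus $V(w)$ is the set of heights that $w$ visits, and we call $|V(w)|$ the \emph{width} of $w$. Let $\bar w$ be the walk traversed backwards, obtained by reversing $w$ and negating each letter. Directly from the definitions,
\begin{equation}\label{e:walk}
V(uv)=V(u)\cup\bigl(f(u)+V(v)\bigr),\qquad V(\bar u)=V(u)-f(u).
\end{equation}
So $\bar u$ has the same width as $u$, and a substring is never wider than the whole walk. Shifting the first identity by $-f(u)$ gives
\begin{equation}\label{e:middle}
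|V(uv)|=|V(\bar u)\cup V(v)|.
\end{equation}

\medskip\noindent
{\bf Dyck languages of bounded depth.}
We identify $\op$ with $1$ and $\cl$ with $-1$. Let $L_k$ be the set of words $x$ over $\{-1,1\}$ with $f(x)=0$ and $V(x)\subseteq[0,k]$. The function $\dyck_{k,n}$ is the indicator of $L_k$ on words of length $n$. We always take $k\ge1$ and even $n\ge2$, since otherwise the function is constant.

\medskip\noindent
{\bf Quantum query model.}
A query gives access to one letter of the input, possibly in superposition, and all costs are worst-case numbers of queries. An algorithm \emph{computes} a function $g$, Boolean or not, if on every input it returns the value of $g$ with probability at least $2/3$. The least cost of doing so is $Q(g)$. Taking the most frequent answer of $O(i)$ runs reduces the error to $4^{-i}$. We use two standard results.

\begin{fact}[H{\o}yer, Mosca and de Wolf \cite{HMW}]\label{f:search}
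Given algorithms of cost at most $T$ that compute Boolean functions $g_1,\dots,g_M$ of the input, one can compute $g_1\vee\dots\vee g_M$ at cost $O(T\sqrt M)$.
\end{fact}

\begin{fact}[Ambainis \cite{Amb}, for the relation ``Hamming distance one'']\label{f:adv}
Let $g$ be a Boolean function of binary words, and let $X\subseteq g^{-1}(1)$ and $Y\subseteq g^{-1}(0)$ be nonempty. Suppose that each word of $X$ is at Hamming distance one from at least $a$ words of $Y$, and each word of $Y$ from at least $b$ words of $X$. Then $Q(g)=\Omega(\sqrt{ab})$.
\end{fact}

\section{A quantum algorithm for recognizing \texorpdfstring{$\dyck_{k,n}$}{Dyck words}}

For a walk $w$ and $r\ge1$, define
\[
\Summary_r(w)=\begin{cases}(V(w),f(w))&\text{if } |V(w)|\le r,\\ \NULL&\text{otherwise.}\end{cases}
\]
In Section~\ref{s:summary} we compute this function by induction on $r$. In Section~\ref{s:dyck} we solve $\dyck_{k,n}$ with at most two calls to $\Summary_{\lceil k/2\rceil}$.

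\subsection{The walk summary algorithm}\label{s:summary}

In this subsection the length of every walk is a power of two. A walk has width $1$ exactly when all its letters are zero, so $\Summary_1$ is a search for a nonzero letter. Now let $r\ge2$.

Suppose that we are promised that $w$ has width at most $r$. Its first half either already visits $r$ heights, so that the second half adds none, or is narrow enough for $\Summary_{r-1}$. In both cases only one half remains to be examined. This is Algorithm~\ref{a:guess}.

\begin{algorithm}[ht]
\caption{$\Guess_r(w)$. The visited heights, if there are at most $r$ of them.}\label{a:guess}
\begin{algorithmic}[1]
\State \textbf{if} $w$ is a single letter \textbf{then} query it and \Return $V(w)$
\State split $w$ into halves $u,v$ and compute $\Summary_{r-1}(u)$
\State \textbf{if} the result is $\NULL$ \textbf{then} \Return $\Guess_r(u)$
\State \Return $V(u)\cup\bigl(f(u)+\Guess_r(v)\bigr)$ \Comment{line 2 supplied $V(u)$ and $f(u)$}
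\end{algorithmic}
\end{algorithm}

We write $\Guess_r(w)$ for the set returned when all calls to $\Summary_{r-1}$ are answered correctly. It is a well-defined function of $w$ even when the promise fails.

\begin{lemma}\label{l:guess}
If $|V(w)|\le r$, then $\Guess_r(w)=V(w)$.
\end{lemma}
\begin{proof}
We use induction on the length. Single letters are clear, and both halves of $w$ inherit the promise. In line 3 we have $V(u)\subseteq V(w)$ and $|V(u)|\ge r\ge|V(w)|$, so $V(u)=V(w)$. Line 4 is correct by \eqref{e:walk}.
\end{proof}

It remains to test the promise. The \emph{blocks} of $w$ are $w$ itself and, recursively, the blocks of its halves. Call a block with halves $u,v$ \emph{marked} if
\[
|\Guess_r(\bar u)\cup\Guess_r(v)|>r.
\]
Single letters are unmarked.

\begin{lemma}\label{l:marked}
A walk $w$ has a marked block if and only if $|V(w)|>r$.
\end{lemma}
\begin{proof}
By Lemma~\ref{l:guess} and \eqref{e:middle}, a block whose halves have width at most $r$ is marked exactly when its own width exceeds $r$. So if $|V(w)|\le r$, no block is marked. Otherwise, take a shortest block of width greater than $r$. It is not a single letter because $r\ge2$, and its halves have width at most $r$. Hence it is marked.
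\end{proof}

\begin{algorithm}[ht]
\caption{$\Summary_r(w)$ for $r\ge2$.}\label{a:summary}
\begin{algorithmic}[1]
\State \textbf{if} $w$ has a marked block \textbf{then} \Return $\NULL$ \Comment{search using Fact~\ref{f:search}}
\State $A\gets\Guess_r(w)$, \ $B\gets\Guess_r(\bar w)$
\State \Return $(A,\ \max A-\max B)$
\end{algorithmic}
\end{algorithm}

Algorithm~\ref{a:summary} is correct by the two lemmas, since $f(w)=\max V(w)-\max V(\bar w)$ by \eqref{e:walk}. We now bound its cost and its error.

\begin{proposition}\label{p:cost}
There is an absolute constant $K\ge1$ with the following property. For all $r,p\ge1$ and every power of two $N\le2^p$, the function $\Summary_r$ on walks of length $N$ can be computed at cost at most $T_r\sqrt N$, where $T_r=K^r p^{(r-1)/2}$.
\end{proposition}
\begin{proof}
Fix $p$. The case $r=1$ is Fact~\ref{f:search}. Let $r\ge2$ and assume the claim for $r-1$.

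\textbf{Cost of $\Guess_r$.}
On a walk of length $D\le2^p$, the $i$-th call to $\Summary_{r-1}$ has an input of length $D/2^i$. Repeat this call $O(i)$ times so that it errs with probability at most $4^{-i}$. The total error is at most $\sum_{i\ge1}4^{-i}=1/3$, and the cost is at most
\[
1+\sum_{i\ge1}O(i)\,T_{r-1}\sqrt{D/2^i}=O\bigl(T_{r-1}\sqrt D\bigr).
\]
This holds for every input, whatever its width. Therefore a constant number of runs decides whether a given block of length $D$ is marked, with error at most $1/3$.

\textbf{Cost of $\Summary_r$.}
There are $N/D$ blocks of length $D$. By Fact~\ref{f:search}, deciding whether one of them is marked costs
\[
O\bigl(T_{r-1}\sqrt D\cdot\sqrt{N/D}\bigr)=O\bigl(T_{r-1}\sqrt N\bigr).
\]
A second application of Fact~\ref{f:search}, over the at most $p$ lengths $D=2,4,\dots,N$, implements line 1 of Algorithm~\ref{a:summary} at cost $O(T_{r-1}\sqrt{pN})$. The two calls in line 2 cost $O(T_{r-1}\sqrt N)$. Reduce the error of each of these three computations to $1/9$. None of the hidden constants depends on $r$, $p$ or $K$, so for large enough $K$ the total cost is at most $K\sqrt p\,T_{r-1}\sqrt N=T_r\sqrt N$.
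\end{proof}

\subsection{The algorithm for \texorpdfstring{$\dyck_{k,n}$}{Dyck words}}\label{s:dyck}

We read the parentheses two at a time, which halves the number of heights. For even $k$ this gives Algorithm~\ref{a:dyck}.

\begin{algorithm}[ht]
\caption{$\dyck_{2r,n}(x_1,\dots,x_n)$.}\label{a:dyck}
\begin{algorithmic}[1]
\State \textbf{if} $x_1\ne1$ or $x_n\ne-1$ \textbf{then} reject
\State let $w_i=(x_{2i}+x_{2i+1})/2$ for $1\le i<n/2$, padded with zeros to length $2^{\lfloor\log n\rfloor}$
\State accept if and only if $\Summary_r(w)=(A,0)$ for some $A\subseteq[0,r-1]$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{t:upper}
There is an absolute constant $C$ such that, for all $k$ and $n$,
\[
Q(\dyck_{k,n})=O\Bigl(\sqrt n\,(C\log n)^{(\lceil k/2\rceil-1)/2}\Bigr).
\]
In particular, $Q(\dyck_{k,n})=O(\sqrt n(\log n)^{0.5k})$ uniformly in $k$.
\end{theorem}
\begin{proof}
First let $k=2r$. Every word of $L_k$ passes line 1, so assume that $x$ does. Then $f(x)=2f(w)$, and the prefix of $x$ of length $2i+1$ has balance $1+2(w_1+\dots+w_i)$. These odd numbers all lie in $[0,2r]$ exactly when $V(w)\subseteq[0,r-1]$. In that case they lie in $[1,2r-1]$, so the prefixes of even length have balances in $[0,2r]$ too. Thus Algorithm~\ref{a:dyck} is correct. A query to $w$ is simulated by $O(1)$ queries to $x$, and Proposition~\ref{p:cost} with $p=\lfloor\log n\rfloor$ bounds the cost by $O(\sqrt n\,(K^2\log n)^{(r-1)/2})$.

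For odd $k$, we have $x\in L_k$ if and only if both $x$ and $\op x\cl$ belong to $L_{k+1}$. Indeed, these conditions say that $f(x)=0$ and that $V(x)$ lies in both $[0,k+1]$ and $[-1,k]$. We apply Algorithm~\ref{a:dyck} to both words, with error $1/6$ each. As $\log(n+2)\le2\log n$, the first bound holds with $C=2K^2$.

Finally, if $\log n\ge C$, then $(C\log n)^{(\lceil k/2\rceil-1)/2}\le(\log n)^{\lceil k/2\rceil-1}\le(\log n)^{0.5k}$. If $\log n<C$, reading the whole input costs $O(1)$.
\end{proof}

This completes the proof of (U). The next remark is not needed for (U) or (L).

\begin{remark}\label{r:sharper}
A stronger search theorem extends the useful range of $k$. The general adversary bound gives $Q(g_1\vee\dots\vee g_M)^2=O(\sum_iQ(g_i)^2)$; see \cite{Rei} and \cite[Theorem~1 and Lemma~1]{CKKSW}. Suppose that $\Summary_{r-1}$ has squared cost at most $2^jb(j)$ at each length $2^j$, with $b\ge1$ nondecreasing. As in Proposition~\ref{p:cost}, testing a block of that length has squared cost $O(2^jb(j))$. Hence $\Summary_r$ has squared cost $O(2^p\sum_{j=0}^pb(j))$ at length $2^p$. By induction this is at most $2^{p+O(r)}\binom{p+r-1}{r-1}$, which is $2^{p+o(p)}$ when $r=o(p)$. So $Q(\dyck_{k,n})\le n^{1/2+o(1)}$ whenever $k=o(\log n)$.
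\end{remark}

\section{Lower bounds for \texorpdfstring{$\dyck_{k,n}$}{Dyck words}}

\begin{theorem}\label{t:lower}
Let $m\ge2$ and $\ell\ge0$ be integers, and put $q=2m-1$. If $k\ge2m\ell+2$ and $n\ge4q^\ell$, then
$Q(\dyck_{k,n})=\Omega\bigl(m^\ell\sqrt{n/q^\ell}\bigr)$.
\end{theorem}
\begin{proof}
A \emph{$0$-word} is a single parenthesis. For $\ell\ge1$, an \emph{$\ell$-word} is a word of balance $\pm1$ that is a concatenation of $q$ parts, each of them an $(\ell-1)$-word. If its balance is $\sigma$, then $m$ parts have balance $\sigma$ and $m-1$ have balance $-\sigma$. An $\ell$-word has odd length $q^\ell$, and by induction on $\ell$ it has two further properties.
\begin{enumerate}
\item Every prefix has balance at most $d=m\ell+1$ in absolute value. Indeed, the complete parts in a prefix contribute at most $m$ in absolute value, and the rest is a prefix of one part.
\item At least $m^\ell$ single-letter changes turn it into an $\ell$-word of the opposite balance. Indeed, we can make any of $m^{\ell-1}$ such changes in any of the $m$ parts of balance $\sigma$.
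\end{enumerate}
For an $\ell$-word $z$, put $\hat z=\op^d\,z\,\cl^{d+1}$. If $f(z)=1$, then $\hat z\in L_{2d}\subseteq L_k$ by property 1. If $f(z)=-1$, then $f(\hat z)=-2$. The length of $\hat z$ is even, and it is at most $4q^\ell$ because $d\le(m+1)^\ell\le q^\ell$.

Let $t=\lfloor n/(4q^\ell)\rfloor\ge n/(8q^\ell)$. Consider the words $\hat z_1\cdots\hat z_t$, where each $z_i$ is an $\ell$-word, padded to length $n$ with copies of $\op\cl$. Let $X$ consist of those in which every $z_i$ has balance $1$, and $Y$ of those in which exactly one $z_i$ has balance $-1$. Then $X\subseteq L_k$ and $Y\cap L_k=\emptyset$. By property 2, Fact~\ref{f:adv} applies with $a=tm^\ell$ and $b=m^\ell$, and gives $\Omega(m^\ell\sqrt t)$.
\end{proof}

The bounds of \cite[Section~4]{ABI} now follow by choosing parameters.

\begin{cor}\label{c:lower}
\leavevmode
\begin{enumerate}
\item For $m\ge2$ and $\ell\ge1$, $Q(\dyck_{4m\ell,\,4(2m)^\ell})=\Omega(m^\ell)$.
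\item For $k\le\log n$, $Q(\dyck_{k,n})=\Omega(c^k\sqrt n)$ with $c=(4/3)^{1/8}$.
\item For each $\epsilon\in(0,1)$ there is a constant $c_\epsilon$ such that $Q(\dyck_{k,n})=\Omega(n^{1-\epsilon})$ for all $k\ge c_\epsilon\log n$.
\end{enumerate}
\end{cor}
\begin{proof}
The first item is immediate from Theorem~\ref{t:lower}.

For the second, if $k\ge2$, take $m=2$ and $\ell=\lfloor(k-2)/4\rfloor$. Then $4\cdot3^\ell\le2^k\le n$, and the theorem gives $\Omega((4/3)^{\ell/2}\sqrt n)$. If $k=1$, apply Fact~\ref{f:adv} to the word $\op\cl\cdots\op\cl$ and its $n$ neighbours.

For the third, assume $n\ge4$. Fix $m\ge2$ with $m\ge(2m-1)^{1-\epsilon}$, and take the largest $\ell$ with $4q^\ell\le n$. Then $\ell\le\log n-2$, so $2m\ell+2\le2m\log n$. Also $m^\ell\ge(q^\ell)^{1-\epsilon}\ge(n/(4q))^{1-\epsilon}$. Thus $c_\epsilon=2m$ works.
\end{proof}

\section{Directions for future work}

Two questions remain about the gap between the bounds.
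\begin{enumerate}
\item {\bf How many logarithms are needed at fixed depth?} Our algorithm pays a factor of order $\sqrt{\log n}$ for every two levels of depth, solely for the search over block lengths. Must the exponent of $\log n$ grow with $k$?
\item {\bf What is the exponent at logarithmic depth?} By Remark~\ref{r:sharper} and Theorem~\ref{t:lower}, the complexity is $n^{1/2+o(1)}$ precisely when $k=o(\log n)$. For $k=\gamma\log n$, how does the exponent of $n$ depend on $\gamma$?
\end{enumerate}

\end{document}
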